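\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{para}[lem]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\vf}{\varphi}
\newcommand{\D}{\mathsf{D}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\amp}{\operatorname{amp}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\gkdim}[1]{\mathrm{G}_{#1}\text{-}\mathrm{dim}}

\begin{document}

\title[Amplitude and descent of reflexivity]{Amplitude and descent of
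reflexivity by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{amplitude inequality, semidualizing complexes, G-dimensions,
New Intersection Theorem}
\subjclass[2020]{13D05, 13D09, 13D22}

\begin{abstract}
We give a short proof of the nonlocal amplitude inequality of Frankild and
Sather-Wagstaff and of their descent theorems for semidualizing and reflexive
complexes. The descent theorems are shown to follow from one lemma on tensor
powers, with no intersection theorem. The amplitude inequality implies the
New Intersection Theorem, so we prove that theorem too. In mixed
characteristic the argument needs only a count of lengths and a filtration of
the $p$th tensor power of a free module.
\end{abstract}

\maketitle

\section*{Introduction}

Iversen~\cite{iversen} showed that, over a local ring, tensoring with a
nonexact finite free complex cannot decrease the amplitude of a homologically
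finite complex. Foxby and Iyengar~\cite{FI} extended this to unbounded
complexes and to local homomorphisms. Frankild and Sather-Wagstaff~\cite{FS}
removed the local hypothesis and used the result to descend semidualizing and
reflexive complexes along ring homomorphisms of finite flat dimension. This
paper gives new proofs of their three main results, numbered as in~\cite{FS}.
In each of them $\vf\colon R\to S$ is a homomorphism of commutative
Noetherian rings; the terminology is recalled in Section~\ref{sec1}.

\medskip
\noindent\textbf{Theorem I.}
\emph{Let $P$ be a homologically finite $S$-complex with $\fd_R(P)<\infty$,
and assume that each maximal ideal of $R$ is the contraction of a prime in
$\supp_S(P)$. Every homologically degreewise finite $R$-complex $X$ satisfies
\begin{align*}
\inf(X\lotimes_RP)&\leq\inf(X)+\sup(P)\\
\sup(X\lotimes_RP)&\geq\sup(X)+\inf(P)\\
\amp(X\lotimes_RP)&\geq\amp(X)-\amp(P).
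\end{align*}
Consequently, $X$ and $X\lotimes_RP$ are exact simultaneously and are
homologically bounded simultaneously, and
$\inf(X\lotimes_RP)=\inf(X)+\inf(P)$ when $\amp(P)=0$.}

\medskip
\noindent\textbf{Theorem II.}
\emph{Assume that $\fd_R(S)<\infty$ and that a prime of $S$ lies over each
maximal ideal of $R$. Let $C,C',X$ be homologically degreewise finite
$R$-complexes.
\begin{enumerate}[\quad\rm(a)]
\item $C$ is semidualizing over $R$ exactly when $C\lotimes_RS$ is
semidualizing over $S$.
\item If $C$ is semidualizing, then
$\gkdim{C}_R(X)=\gkdim{C\lotimes_RS}_S(X\lotimes_RS)$. Thus $X$ is
$C$-reflexive exactly when $X\lotimes_RS$ is $C\lotimes_RS$-reflexive.
\item If $C,C'$ are semidualizing and $\Pic(R)\to\Pic(S)$ is injective, then
$C\simeq C'$ in $\D(R)$ exactly when $C\lotimes_RS\simeq C'\lotimes_RS$ in
$\D(S)$.
\end{enumerate}}

\medskip
\noindent\textbf{Theorem III.}
\emph{Let $\vf$ be module-finite and as in Theorem II. Let $C,X$ be
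homologically finite $R$-complexes with $C$ semidualizing, and set
$C^\vf=\rhom_R(S,C)$. Then
$$\gkdim{C}_R(X)-\pd_R(S)\leq\gkdim{C^\vf}_S(X\lotimes_RS)
\leq\gkdim{C}_R(X)+\pd_R(S).$$
Thus $X$ is $C$-reflexive exactly when $X\lotimes_RS$ is $C^\vf$-reflexive.
The two G-dimensions agree if $R$ is local or if
$\amp(C)=0=\amp(\rhom_R(S,R))$.}

\medskip
In~\cite{FS} all three results rest on the local inequality~\cite[(3.1)]{FI}.
That inequality uses the theory of depth for unbounded complexes together with
Iversen's theorem, which is equivalent to the New Intersection Theorem. Later
treatments also take deep input: Avramov, Iyengar, and
Lipman~\cite[\S4]{AIL} quote~\cite{FI}, while Christensen, Ferraro, and
Holm~\cite{CFH} use big Cohen--Macaulay modules. In mixed characteristic the
New Intersection Theorem was proved by Roberts~\cite{roberts} with local Chern
characters, and by Piepmeyer and Walker~\cite{PW} with the Adams operations of
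Gillet and Soul\'e. It also follows quickly from Andr\'e's perfectoid
construction of big Cohen--Macaulay algebras~\cite{andre};
see~\cite{IMSW,KC}. None of these results is assumed here.

The first simplification is in Section~\ref{sec2}. A single lemma shows that
a long gap in the homology of $X\lotimes_RP$ forces a gap in the homology of
$X$. It handles all unbounded complexes, and it is the only result needed to
prove Theorems II and III in Section~\ref{sec5}. Those theorems are therefore
independent of the New Intersection Theorem. The lemma is a tensor nilpotence
argument in the tradition of Hopkins~\cite{hopkins} and Neeman~\cite{neeman};
Dwyer, Greenlees, and Iyengar~\cite{DGI} applied their ideas to the descent of
finiteness properties over local rings.

The second simplification concerns the lower bound on the supremum in
Theorem~I, which implies the New Intersection Theorem and so cannot avoid it.
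Section~\ref{sec3} proves that theorem. The plan is Roberts': an Euler
characteristic attached to iterates of Frobenius is shown to be both positive
and zero. The idea of obtaining the vanishing by lifting Frobenius to mixed
characteristic is due to Piepmeyer and Walker. We replace their $K$-theory by
an explicit filtration of a tensor power, which turns the vanishing into an
induction on the Frobenius exponent. Section~\ref{sec4} then completes the
proof of Theorem I along the lines of~\cite{iversen} and~\cite{FI}.

Beyond standard homological and commutative algebra, we quote three general
tools, stated in~\ref{tools}: the Dold--Kan correspondence, Hochster's
principle of reduction to positive characteristic, and Cohen factorizations.
They are used only for the bound on the supremum in Theorem I.

\section{Complexes and background results}\label{sec1}

\noindent\emph{All rings below are nonzero, commutative, and Noetherian, and
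$\vf\colon R\to S$ always denotes a homomorphism of such rings.}

\begin{para}
Complexes are graded homologically, and $\simeq$ denotes isomorphism in the
derived category $\D(R)$. We write $\inf(X)$ and $\sup(X)$ for the infimum and
supremum of $\{i\mid\HH_i(X)\neq0\}$, and $\amp(X)=\sup(X)-\inf(X)$.
Boundedness of an object of $\D(R)$ refers to its homology. We call $X$
\emph{(homologically) degreewise finite} if each $\HH_i(X)$ is finitely
generated, and \emph{homologically finite} if it is also bounded. A bounded
complex has finite flat dimension if it is isomorphic to a complex of flat
modules with finitely many nonzero terms.

A \emph{finite free complex} is a complex of free modules of finite total
rank. Over a local ring $(R,\m,k)$ it is \emph{minimal} if its differential
has entries in $\m$. A degreewise finite, bounded below complex $X$ over such a
ring has a minimal free resolution. It starts in degree $\inf(X)$ and has rank
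$\dim_k\HH_i(k\lotimes_RX)$ in degree $i$.
\end{para}

We use the following standard facts.

\begin{para}\label{facts}
Let $X,Y$ be $R$-complexes.
\begin{enumerate}[\quad(a)]
\item If $i=\inf(X)$ and $j=\inf(Y)$ are finite, then $X\lotimes_RY$ has no
homology below degree $i+j$, and has homology $\HH_i(X)\otimes_R\HH_j(Y)$ in
that degree. By Nakayama's lemma this module is nonzero if $\vf$ is local,
$X$ is degreewise finite over $R$, and $Y$ is a degreewise finite $S$-complex.
\item If $i=\inf(X)$ and $s=\sup(Y)$ are finite, then $\rhom_R(X,Y)$ has no
homology above degree $s-i$, and has homology $\Hom_R(\HH_i(X),\HH_s(Y))$ in
that degree. It is degreewise finite when $X$ and $Y$ are.
\item If $Q$ is a complex of flat modules concentrated in degrees $-c,\dots,c$
and $\HH_i(X)=0$ for $|i-n|\leq c$, then $\HH_n(X\otimes_RQ)=0$.
\item The Koszul complex $K(x)$ on an element $x$ gives exact sequences
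$$0\to\HH_n(X)/x\HH_n(X)\to\HH_n(X\otimes_RK(x))\to(0:_{\HH_{n-1}(X)}x)\to0.$$
\end{enumerate}
\end{para}

\begin{para}
A homologically finite complex $C$ is \emph{semidualizing} if the homothety
morphism $\chi_C\colon R\to\rhom_R(C,C)$ is an isomorphism. For such a $C$ set
$X^\dagger=\rhom_R(X,C)$. A complex $X$ is \emph{$C$-reflexive} if $X$ and
$X^\dagger$ are homologically finite and the biduality morphism
$\delta_X\colon X\to X^{\dagger\dagger}$ is an isomorphism. Following
Christensen~\cite{christensen}, one sets
$\gkdim{C}_R(X)=\inf(C)-\inf(X^\dagger)$ in that case, and
$\gkdim{C}_R(X)=\infty$ otherwise.
\end{para}

\begin{para}\label{theta}
Assume that $\fd_R(S)<\infty$. If $X$ is degreewise finite and bounded below
and $Y$ is bounded above, then the natural morphism
$$\theta\colon\rhom_R(X,Y)\lotimes_RS\to\rhom_S(X\lotimes_RS,Y\lotimes_RS)$$
is an isomorphism. To see this, resolve $X$ by finite free modules and $S$ by
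a bounded complex of flat modules, and truncate $Y$; the products in the Hom
complexes are then finite. By construction, $\theta$ carries the base change of
the evaluation morphism $\rhom_R(X,Y)\lotimes_RX\to Y$ to the evaluation
morphism over $S$. It is likewise compatible with homothety and biduality.
\end{para}

Here are the three quoted tools.

\begin{para}\label{tools}
(a) \emph{Dold--Kan}~\cite[\S8.4]{weibel}. The normalization functor $N$, which
divides by degenerate elements, is an exact equivalence from simplicial modules
to complexes in nonnegative degrees. Simplicial homotopies correspond to chain
homotopies. One has $M_j=\bigoplus_s s^*N(M)_i$, where $s$ runs over the
order-preserving surjections $[j]\to[i]$.

(b) \emph{Hochster}~\cite{hochster}; see~\cite[(8.4.1)]{BH}. Consider finitely
many polynomial equations over $\mathbb Z$ in variables $X_1,\dots,X_d$ and
$Y_1,\dots,Y_r$. Suppose that they have a solution in a $d$-dimensional local
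ring containing a field, with the $X_j$ forming a system of parameters. Then
they have such a solution in a $d$-dimensional local ring of prime
characteristic. This is a consequence of Artin approximation.

(c) \emph{Avramov, Foxby, and Herzog}~\cite[(1.1)]{AFH}. A local homomorphism
$R\to S$ with $S$ complete is a composite of local homomorphisms
$R\to R'\to S$, where the first is flat with regular closed fibre and the
second is surjective.
\end{para}

\section{Complexes of finite flat dimension: The infimum}\label{sec2}

The point of the next lemma is that the integer $c$ depends on neither $X$
nor $n$.

\begin{lem}\label{gap}
Let $\vf\colon(R,\m,k)\to S$ be local, and let $P\not\simeq0$ be a homologically
finite $S$-complex with $\fd_R(P)<\infty$. There is an integer $c$ such that,
for each degreewise finite $R$-complex $X$ and each integer $n$,
$$\HH_i(X\lotimes_RP)=0\ \text{ for all $i$ with }|i-n|\leq c
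\quad\implies\quad\HH_n(X)=0.$$
\end{lem}

\begin{proof}
All tensor products in this proof are derived and taken over $R$. Shift $P$ so
that $\inf(P)=0$. Nakayama's lemma over $S$ gives $\HH_0(P)\neq\m\HH_0(P)$, so
the surjection $R\to k$ factors in $\D(R)$ as $R\to P\to\HH_0(P)\to k$. Form
an exact triangle
$$J\xrightarrow{\ \beta\ }R\to P\to.$$
The composite $J\to R\to k$ is zero, so $\beta$ factors through the inclusion
$\m\subset R$. Hence $\beta^{\otimes a}\colon J^{\otimes a}\to R$ factors
through $\m^a\subset R$ for every $a\geq1$.

Let $K$ be the Koszul complex on generators of $\m$. Its homology has finite
length, so its minimal injective resolution $K\to I$ consists of $\m$-torsion
modules. The image of $K$ in $I$ is finitely generated, hence killed by some
$\m^a$. The inclusion $\m^aK\to K$ is then zero in $\D(R)$, and therefore
$K\otimes\beta^{\otimes a}=0$. It follows that the composite
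$$X\otimes K\otimes J^{\otimes a}\to\dots\to X\otimes K\otimes J\to X\otimes K$$
is zero. Its $a$ factors have cones $(X\otimes P)\otimes(K\otimes J^{\otimes j})$
for $0\leq j<a$. Choose $c$ so that these $a$ complexes $K\otimes J^{\otimes j}$
are isomorphic to complexes of flat modules in degrees $-c,\dots,c$.

Under the stated hypothesis every cone is exact in degree $n$,
by~\ref{facts}(c), so every factor is surjective on $\HH_n$. Thus
$\HH_n(X\otimes K)=0$. Repeated use of~\ref{facts}(d) and Nakayama's lemma
gives $\HH_n(X)=0$.
\end{proof}

Localization now yields the first inequality of Theorem I.

\begin{prop}\label{inf}
Let $P$ and $X$ be as in Theorem I.
\begin{enumerate}[\quad\rm(a)]
\item One has $\inf(X)+\inf(P)\leq\inf(X\lotimes_RP)\leq\inf(X)+\sup(P)$.
\item If $X\lotimes_RP$ is bounded above, then so is $X_\m$ for each maximal
ideal $\m$.
\item A morphism $\alpha$ of degreewise finite $R$-complexes is an isomorphism
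if and only if $\alpha\lotimes_RP$ is one.
\end{enumerate}
\end{prop}

\begin{proof}
Given $\m$, choose $\n\in\supp_S(P)$ lying over it, and note that
$(X\lotimes_RP)_\n\simeq X_\m\lotimes_{R_\m}P_\n$. Part (b) follows from
Lemma~\ref{gap}. We also have
$$\inf(X\lotimes_RP)\leq\inf(X_\m\lotimes_{R_\m}P_\n)=\inf(X_\m)+\inf(P_\n)
\leq\inf(X_\m)+\sup(P).$$
The equality holds by~\ref{facts}(a) if $\inf(X_\m)$ is finite, by
Lemma~\ref{gap} if it is $-\infty$, and trivially if $X_\m\simeq0$. Taking the
infimum over $\m$ gives the upper bound in (a); the lower bound is
in~\ref{facts}(a). For (c), apply (a) to the cone of $\alpha$.
\end{proof}

\section{Finite free complexes: Frobenius and cyclic powers}\label{sec3}

This section proves the New Intersection Theorem. For a module or complex $G$
over a ring of prime characteristic $p$, let $G^{(e)}$ be its base change along
the $e$th power of Frobenius. On a finite free complex, this raises the entries
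of the differential to the power $p^e$. When $\HH(G)$ has finite length, set
$\chi(G)=\sum_i(-1)^i\len\HH_i(G)$.

\begin{para}\label{null}
Let $G$ be a finite free complex with finite length homology over a local ring
with maximal ideal $\m$. It is contractible at each nonmaximal prime, so
$\Hom(G,G)$ also has finite length homology. Hence, for some $a\geq1$,
multiplication by every $x\in\m^a$ is null-homotopic on $G$. In
characteristic $p$, base change of the homotopy shows that $x^{p^e}$ is
null-homotopic on $G^{(e)}$.
\end{para}

Estimates of the following kind go back to Peskine and Szpiro~\cite{PS} and
Roberts~\cite{roberts}.

\begin{lem}\label{growth}
Let $(A,\m)$ be a local ring of characteristic $p$. Let $G$ be a minimal finite
free complex in degrees $0,\dots,n$ with $G_0\neq0$ and with finite length
homology. Then $\dim(A)\leq n$. If equality holds, then $\chi(G^{(e)})>0$ for
$e\gg0$.
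\end{lem}

\begin{proof}
Write $q=p^e$. We claim that, for each finitely generated $A$-module $M$ and
each $i\geq0$,
\begin{equation}\label{est}\tag{$\ast$}
\len\HH_i(G^{(e)}\otimes_AM)=O(q^{n-i})\qquad\text{as }e\to\infty.
\end{equation}
We use descending induction on $i$. The homology vanishes for $i>n$, so let
$i\leq n$. The $\m$-torsion submodule of $M$ has finite length and contributes
a bounded amount. We may therefore divide by it, and assume that some
$x\in\m^a$ is a nonzerodivisor on $M$, with $a$ as in~\ref{null}. Since $x^q$
kills $\HH(G^{(e)}\otimes_AM)$, the connecting map
$$\HH_{i+1}(G^{(e)}\otimes_AM/x^qM)\to\HH_i(G^{(e)}\otimes_AM)$$
is surjective. The module $M/x^qM$ has a filtration with $q$ quotients, each
isomorphic to $M/xM$. By induction, applied to $M/xM$, the left side has length
at most $q\cdot O(q^{n-i-1})$. This proves~\eqref{est}.

The differential of $G^{(e)}$ has entries in $\m^q$, so $\HH_0(G^{(e)})$ maps
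onto $A/\m^q$. Its length is thus at least $\varepsilon q^{\dim(A)}$ for some
fixed $\varepsilon>0$. Comparison with~\eqref{est} gives $\dim(A)\leq n$. If
equality holds, then $\chi(G^{(e)})\geq\varepsilon q^n-O(q^{n-1})$.
\end{proof}

The next lemma takes the place of the Adams operations in~\cite{PW}. Cyclic
powers were used to describe Adams operations by Atiyah~\cite{atiyah} and, for
complexes over rings in which $p$ is invertible, by Haution and by Brown,
Miller, Thompson, and Walker; see~\cite{BMTW}. Here $p$ is the residual
characteristic, and we use the classical appearance of the Frobenius twist
in the cyclic coinvariants of a $p$th tensor power.

\begin{lem}\label{vanish}
Let $(R,\m)$ be local, and let $p$ be a prime number that lies in $\m$ and is a
nonzerodivisor on $R$. If $F$ is a finite free $R$-complex in nonnegative
degrees with finite length homology, then $\chi((F/pF)^{(e)})=0$ for all
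$e\geq0$.
\end{lem}

\begin{proof}
For a finite free module $V$, let $\sigma$ be the cyclic permutation of the
factors of $V^{\otimes p}$, and set
$$t=\sigma-1\qquad T(V)=V^{\otimes p}\qquad Z(V)=T(V)/tT(V).$$
The module $Z(V)$ is free on the $\sigma$-orbits of basis tensors, and the
functors $T$ and $Z$ commute with base change.

Call a simplicial $R$-module $M$ \emph{admissible} if each $M_j$ is finite free
and $N(M)$ is a finite free complex with finite length homology. By
\ref{tools}(a), the complex $F$ has the form $N(M)$ with $M$ admissible.

If $M$ is admissible, then so are $T(M)$ and $Z(M)$, formed degreewise. Indeed,
let $N(M)$ vanish above degree $n$. Then $T(M)_j$ is spanned by tensors
$s_1^*v_1\otimes\dots\otimes s_p^*v_p$, where each $s_r$ is a surjection from
$[j]$ onto some $[i]$ with $i\leq n$. Each $s_r$ increases at no more than $n$
of the $j$ steps of $[j]$. For $j>pn$ they are all constant at some common
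step, and so the tensor is degenerate. Thus $N(T(M))$ and its quotient
$N(Z(M))$ vanish above degree $pn$. Next, at a prime $\p\neq\m$ the identity of
$M_\p$ is simplicially homotopic to zero. Any functor applied degreewise
preserves simplicial homotopies, and $T$ and $Z$ preserve zero maps. Hence
$N(T(M))_\p$ and $N(Z(M))_\p$ are exact, as required.

Now let $V$ be a finite free module over $A=R/pR$, with basis $v_1,\dots,v_r$.
In this case $t^p=0$ and $T(V)=T'\oplus T''$. Here $T'$ is spanned by the
$v_i^{\otimes p}$ and is killed by $t$. The remaining basis tensors are
permuted freely, so their span $T''$ is free over $A[t]/(t^p)$. It follows that
$W(V)=t^{p-1}T(V)$ is a finite free $A$-module and that, naturally in $V$,
\begin{enumerate}[\quad(1)]
\item multiplication by $t^{p-1-i}$ gives $t^iT(V)/t^{i+1}T(V)\cong W(V)$ for
$1\leq i\leq p-1$;
\item there is an exact sequence
$0\to V^{(1)}\to Z(V)\xrightarrow{t^{p-1}}W(V)\to0$.
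\end{enumerate}
The first map in (2) is induced by $v\mapsto v^{\otimes p}$. This is additive
in $Z(V)$ because the mixed terms of $(v+w)^{\otimes p}$ fall into orbits of
size $p$, and it identifies $V^{(1)}$ with $T'$. All the modules involved are
free, so the filtration in (1) and the sequence (2) survive base change.

For admissible $M$, write $\overline M=M/pM$ and
$\chi_e(M)=\chi(N(\overline M)^{(e)})$. We show by induction on $e$ that
$\chi_e$ vanishes on \emph{all} admissible $M$. For $e=0$, use the exact
sequence $0\to N(M)\xrightarrow{p}N(M)\to N(\overline M)\to0$. For the
inductive step, apply (1) and (2) degreewise to $\overline M$. By (2), the
complex $N(W(\overline M))$ is finite free with finite length homology; set
$w=\chi(N(W(\overline M))^{(e)})$. Additivity of $\chi$ gives
$$\chi_e(T(M))=\chi_e(Z(M))+(p-1)w\qquad\text{and}\qquad
\chi_e(Z(M))=\chi_{e+1}(M)+w.$$
By induction $\chi_e(T(M))=0=\chi_e(Z(M))$. Hence $w=0$ and $\chi_{e+1}(M)=0$.
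\end{proof}

The two lemmas combine to give the New Intersection Theorem.

\begin{thm}\label{nit}
Let $(R,\m)$ be local, and let $F$ be a minimal finite free complex in degrees
$0,\dots,n$ with $F_0\neq0$ and with finite length homology. Then
$\dim(R)\leq n$.
\end{thm}

\begin{proof}
After factoring out a suitable minimal prime, we may assume that $R$ is a
domain. Set $d=\dim(R)$. If $R$ has prime characteristic, use
Lemma~\ref{growth}.

Suppose that $R$ contains $\mathbb Q$. By~\ref{null} there is a system of
parameters $x_1,\dots,x_d$ for which the following matrix and scalar equations
are solvable:
$$\partial^2=0\qquad x_j\cdot\mathrm{id}=\partial h_j+h_j\partial\qquad
u^b=\textstyle\sum_jy_{uj}x_j.$$
Here $\partial$ is the differential of $F$, $u$ runs over its entries, and $b$
is a fixed large integer. By~\ref{tools}(b) these equations have a solution in
a $d$-dimensional local ring of prime characteristic, with the $x_j$ a system
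of parameters. That solution is a minimal complex with the same ranks as $F$
and with finite length homology. So $d\leq n$ by Lemma~\ref{growth}.

In the remaining case some prime number $p$ is a nonzero element of $\m$, and
$\dim(R/pR)=d-1$. Lemma~\ref{growth}, applied to $F/pF$, gives $d-1\leq n$.
Equality would force $\chi((F/pF)^{(e)})>0$ for $e\gg0$, contrary to
Lemma~\ref{vanish}.
\end{proof}

\section{Complexes of finite flat dimension: The supremum}\label{sec4}

The following lemma replaces the depth formulas used in~\cite{iversen,FI}.

\begin{lem}\label{socle}
Let $(R,\m)$ be local, and let $F$ be a minimal finite free complex whose
highest nonzero term is $F_t$. Let $X$ be degreewise finite with $s=\sup(X)$
finite. For each nonzero $z\in\HH_s(X)$ one has
$$\sup(X\otimes_RF)\geq s+t-\dim(Rz).$$
\end{lem}

\begin{proof}
Set $H=\HH_s(X)$ and induct on $d=\dim(Rz)$. After truncating $X$ at degree
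$s$, one sees that $\HH_{s+t}(X\otimes_RF)$ is the kernel of
$H\otimes_RF_t\to H\otimes_RF_{t-1}$. As $F$ is minimal, this kernel is nonzero
whenever $H$ has nonzero socle. That settles the case $d=0$, and in general it
allows us to assume that some $x\in\m$ is a nonzerodivisor on $H$.

By Krull's intersection theorem we may replace $x$ by a power and assume that
$z\notin xH$. Set $X'=X\otimes_RK(x)$. By~\ref{facts}(d) one has $\sup(X')=s$
and $H/xH\subseteq\HH_s(X')$. The image of $z$ there is nonzero and generates
a quotient of $Rz/xRz$, whose dimension is $d-1$. Induction gives
$$s+t-(d-1)\leq\sup(X'\otimes_RF)\leq\sup(X\otimes_RF)+1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem I]
The first inequality is in Proposition~\ref{inf}(a). The first two imply the
third and, together with Proposition~\ref{inf}(a) and~\ref{facts}(c), the final
assertions. So it remains to prove the second.

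By localizing as in the proof of Proposition~\ref{inf}, we may assume that
$\vf\colon(R,\m,k)\to(S,\n,l)$ is local. After a shift, $\inf(P)=0$, and we
must show that $\sup(X\lotimes_RP)\geq s$, where $s=\sup(X)$. This is trivial
for $s=-\infty$ and follows from Lemma~\ref{gap} for $s=\infty$, so let $s$ be
finite.

We next reduce to the case where $S=R$ and $P$ is a finite free complex, as is
done in~\cite{FI}. By faithful flatness we may replace $S$ and $P$ by
$\widehat S$ and $P\otimes_S\widehat S$. Take $R\to R'\to S$ as
in~\ref{tools}(c). Then $P$ is homologically finite over $R'$, and
$$l\lotimes_{R'}P\simeq l\lotimes_{R'/\m R'}(k\lotimes_RP)$$
is bounded, because $k\lotimes_RP$ is bounded and $R'/\m R'$ is regular. Hence
the minimal free resolution of $P$ over $R'$ is finite. Replacing $R$ by $R'$
and $X$ by $X\otimes_RR'$ changes neither $s$ nor $X\lotimes_RP$. This
completes the reduction.

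Choose $z\in\HH_s(X)$ whose annihilator is a prime $\p$, and let $\q$ be
minimal among the primes of $\supp_R(P)$ that contain $\p$. Let $F$ be the
minimal free resolution of $P_\q$, with lowest nonzero term in degree $i\geq0$
and highest nonzero term in degree $t$. By the choice of $\q$, the complex
$F/\p F$ has finite length homology over $R_\q/\p R_\q$. Theorem~\ref{nit} gives
$$\dim(R_\q z)=\dim(R_\q/\p R_\q)\leq t-i\leq t.$$
Lemma~\ref{socle} now yields
$\sup(X\lotimes_RP)\geq\sup(X_\q\otimes_{R_\q}F)\geq s$.
\end{proof}

\section{Semidualizing and reflexive complexes: Base change and cobase change}
\label{sec5}

Nothing from Sections~\ref{sec3} and~\ref{sec4} is used in this section. The
comparison of homothety and biduality morphisms follows~\cite{christensen,FS}.
The difference is that upper bounds on homology now come from duality, rather
than from the amplitude inequality.

\begin{proof}[Proof of Theorem II]
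Write $Y_S=Y\lotimes_RS$. Proposition~\ref{inf}(a) with $P=S$ says that
\begin{equation}\label{eq}\tag{$\ast\ast$}
\inf(Y_S)=\inf(Y)\qquad\text{for each degreewise finite $R$-complex }Y.
\end{equation}

(a) Suppose first that $C$ is homologically finite. Then $C_S$ is homologically
finite over $S$, and~\ref{theta} identifies $\chi_{C_S}$ with $(\chi_C)_S$. So
the semidualizing property ascends along every homomorphism of finite flat
dimension, localizations included. Under our hypothesis on $\vf$ it also
descends, by Proposition~\ref{inf}(c).

It remains to show that $C$ is bounded when $C_S$ is semidualizing. It is
bounded below by~\eqref{eq}, and each localization $C_\m$ at a maximal ideal is
bounded by Proposition~\ref{inf}(b). Apply the previous paragraph to
$R_\m\to S_\n$, with $\n$ lying over $\m$. It shows that $C_\m$ is
semidualizing, and hence that $C_\p$ is semidualizing for every prime $\p$.

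Set $s=\sup(C_\m)$, take a prime $\p\subseteq\m$ associated to $\HH_s(C)$, and
set $i=\inf(C_\p)$. By~\ref{facts}(b), the homology of
$R_\p\simeq\rhom_{R_\p}(C_\p,C_\p)$ in degree $s-i$ is
$\Hom_{R_\p}(\HH_i(C_\p),\HH_s(C_\p))$. This is nonzero, since the source maps
onto the residue field and the target contains it. Thus $i=s$, and $C_\p$ has
homology only in degree $s$. For a minimal prime $\p_0\subseteq\p$ we have
$C_{\p_0}\not\simeq0$, and so $s=\sup(C_{\p_0})$. There are only finitely many
minimal primes, so $s$ is bounded independently of $\m$.

(b) Write $\dagger$ also for duality with respect to $C_S$ over $S$. If $X$ is
$C$-reflexive or $X_S$ is $C_S$-reflexive, then $X$ is bounded below
by~\eqref{eq}. Hence $X^\dagger$ is degreewise finite and bounded above, and
$(X^\dagger)_S\simeq(X_S)^\dagger$ by~\ref{theta}. Using~\eqref{eq} again, we get
$$\inf(X^\dagger)=\inf((X_S)^\dagger).$$
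In either case, then, both duals are homologically finite. So
$X^{\dagger\dagger}$ is degreewise finite and bounded above, and~\ref{theta}
identifies $(\delta_X)_S$ with $\delta_{X_S}$. By Proposition~\ref{inf}(c), both
$\delta_X$ and $\delta_{X_S}$ are isomorphisms. In particular
$X\simeq X^{\dagger\dagger}$ is bounded above, so $X$ and $X_S$ are
homologically finite and both are reflexive. The G-dimensions agree by the last
display and the equality $\inf(C)=\inf(C_S)$.

(c) One implication is clear, so assume that $C_S\simeq C'_S$. The complex
$L=\rhom_R(C',C)$ is degreewise finite, and~\ref{theta} gives $L_S\simeq S$.
Thus $L$ is bounded below by~\eqref{eq}. Let $\m$ be maximal, and pass from
$R/\m$ to the residue field of a prime of $S$ lying over it. This shows that
$\HH(R/\m\lotimes_RL)$ is one-dimensional and lies in degree $0$. The minimal
free resolution of $L_\m$ is therefore $R_\m$, so $L$ is isomorphic to an
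invertible module. Its class in $\Pic(R)$ becomes trivial in $\Pic(S)$, whence
$L\simeq R$.

The evaluation morphism $L\lotimes_RC'\to C$ becomes an isomorphism after base
change, because $C'_S\simeq C_S$ is semidualizing. By Proposition~\ref{inf}(c)
it is an isomorphism, and so $C'\simeq C$.
\end{proof}

For Theorem III the argument gives slightly more than was stated.

\begin{thm}\label{cobase}
In the setting of Theorem III, set $S^*=\rhom_R(S,R)$. The $S$-complex $C^\vf$
is semidualizing, and
$$\gkdim{C}_R(X)-\amp(S^*)\leq\gkdim{C^\vf}_S(X\lotimes_RS)
\leq\gkdim{C}_R(X)+\amp(S^*).$$
The two G-dimensions agree when $R$ is local.
\end{thm}

\begin{proof}
Over $R$, both $S$ and $S^*$ are isomorphic to bounded complexes of finitely
generated projective modules, and their supports contain every maximal ideal.
So Proposition~\ref{inf} applies to each of them, with the identity of $R$ in
place of $\vf$.

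For each $S$-complex $Y$, adjunction gives
$\rhom_S(Y,C^\vf)\simeq\rhom_R(Y,C)=Y^\dagger$, compatibly with biduality. Since
$S$ has a finite projective resolution, we also have
$$C^\vf\simeq C\lotimes_RS^*\qquad
(X\lotimes_RS)^\dagger\simeq X^\dagger\lotimes_RS^*\qquad
(X\lotimes_RS)^{\dagger\dagger}\simeq X^{\dagger\dagger}\lotimes_RS$$
and the last of these identifies $\delta_{X\lotimes_RS}$ with
$\delta_X\lotimes_RS$. The case $X=R$ shows that $C^\vf$ is semidualizing.

In general, $X^\dagger$ and $X^\dagger\lotimes_RS^*$ are degreewise finite and
bounded above. By Proposition~\ref{inf}(a) they are bounded below
simultaneously. When they are, Proposition~\ref{inf}(c) shows that $\delta_X$
and $\delta_X\lotimes_RS$ are isomorphisms simultaneously. So $X$ is
$C$-reflexive exactly when $X\lotimes_RS$ is $C^\vf$-reflexive.

We may now assume that both are reflexive and that $X\not\simeq0$. For
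$Y\in\{C,X^\dagger\}$ set $d(Y)=\inf(Y\lotimes_RS^*)-\inf(Y)$. Then
$$\gkdim{C^\vf}_S(X\lotimes_RS)-\gkdim{C}_R(X)=d(C)-d(X^\dagger).$$
By Proposition~\ref{inf}(a), each $d(Y)$ lies between $\inf(S^*)$ and
$\sup(S^*)$. If $R$ is local, then each equals $\inf(S^*)$ by~\ref{facts}(a).
\end{proof}

The homology of $S^*$ lies in degrees $-\pd_R(S),\dots,0$, so
$\amp(S^*)\leq\pd_R(S)$ and Theorem III follows. The hypothesis $\amp(C)=0$ in
its final assertion turns out to be unnecessary.

\end{document}
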